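# The optimal constant in the Schneider–Lang theorem on parabolic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasbarri extended the Bombieri–Schneider–Lang criterion to maps of finite order from a $d$-dimensional conformally parabolic Kähler manifold to an $N$-dimensional variety, replacing the differential equation by a local condition on germs. His bounds contain the factor $(N+1)/(N-d)$, which is doubled for $d>1$ when points of all degrees are treated together. We prove the criterion with the factor $N/(N-d)$, for points of all degrees and all types at once. We then show that this factor is optimal for every $d<N$, every number field and every type. On parabolic Riemann surfaces the bound is attained. The examples are explicit and come from an infinite tower of double coverings.

## 1 Introduction

The theorem of Schneider and Lang [La] concerns meromorphic functions of finite order, two of them algebraically independent, which satisfy algebraic differential equations over a number field. It bounds the number of points where they all take values in that field. Bombieri [Bom] extended it to $\mathbb C^d$ by constructing a closed positive current of finite mass with large Lelong numbers at the points in question.

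In [Ga], Gasbarri replaced $\mathbb C^d$ by a *conformally parabolic* Kähler manifold $A$ of dimension $d$, and the differential equation by the local notion of an *$LG$-germ of type $\alpha$*. The definitions are recalled in §2. Suppose that $\gamma:A\to X$ has order $\rho$ and Zariski dense image in a variety of dimension $N>d$ over $K$. For the $LG$-points of degree at most $r$ over $K$, his main theorem gives the bound
$$\frac{N+1}{N-d}\,\rho\,\alpha\, r\,[K:\mathbb Q].$$
This bounds their number when $d=1$, and the mass of a current with Lelong number at least one at each of them in general [Ga, Theorems 1.1 and 1.4].

For affine curves, Herblot [He], extending work of Bertrand [Be], obtained the factor $N/(N-1)$ and allowed the degree and the type to vary with the point. For solutions of differential equations on $\mathbb C^d$, the factor $N/(N-d)$ occurs in the refinements of Bombieri's theorem, see [De1]. We know of no earlier example showing that any factor greater than one is needed for $LG$-germs.

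We determine the best factor in the generality of [Ga]. To an $LG$-point $p$ with field $K_p\subset\mathbb C$ and type $\alpha_p>0$ we attach the weight
$$w_p=\frac{e_p}{\alpha_p[K_p:\mathbb Q]},\qquad e_p=\begin{cases}1&\text{if }K_p\subset\mathbb R,\\2&\text{otherwise.}\end{cases}$$

**1.1 Theorem.** *Let $(A,\omega)$ be a conformally parabolic Kähler manifold of dimension $d$. Let $\gamma:A\to\mathbb P^\ell(\mathbb C)$ be holomorphic of finite order $\rho$, and suppose that the Zariski closure of its image has dimension $N>d$. Let $\Sigma$ be any set of $LG$-points of $\gamma$. Then there is a closed positive $(1,1)$-current $T$ on $A$ such that*
$$\int_AT\wedge\omega^{d-1}\le\frac N{N-d}\,\rho,\qquad \nu(T,p)\ge w_p\quad\text{for all }p\in\Sigma .$$

For $d=1$ the current is a measure, and we get:

**1.2 Corollary.** *If $A$ is a parabolic Riemann surface, then $\displaystyle\sum_{p\in\Sigma}w_p\le\frac N{N-1}\,\rho$.*

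Thus $N$ replaces $N+1$ in Theorems 1.1 and 1.4 and Corollary 1.2 of [Ga], and it replaces $2(N+1)$ in Theorem 1.5 of [Ga]. A further factor $2$ is gained at points whose field is not real.

Our principal results say that the constant cannot be lowered.

**1.3 Theorem.** *Let $N\ge2$, let $K\subset\mathbb C$ be a number field, and let $\alpha_1,\dots,\alpha_s$ be positive numbers with rational ratios. There are a parabolic Riemann surface $M$, a holomorphic map $\gamma:M\to\mathbb C^N$ of finite order $\rho$ with Zariski dense image, and distinct $LG$-points $p_1,\dots,p_s$ with field $K$ and types $\alpha_1,\dots,\alpha_s$, such that*
$$\sum_{j=1}^s w_{p_j}=\frac N{N-1}\,\rho .$$

**1.4 Theorem.** *Let $2\le d<N$, let $K\subset\mathbb C$ be a number field, and let $\alpha>0$ and $0<\varepsilon<1$. There are a conformally parabolic Kähler manifold $(A,\omega)$ of dimension $d$, a holomorphic map $\gamma:A\to\mathbb C^N$ of order $0<\rho<\infty$ with Zariski dense image, and an $LG$-point $p$ with field $K$ and type $\alpha$, with the following property. Every closed positive $(1,1)$-current $T$ on $A$ with $\nu(T,p)\ge w_p$ satisfies*
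$$\int_AT\wedge\omega^{d-1}\ge(1-\varepsilon)\frac N{N-d}\,\rho .$$

For $d\ge2$ we prove that the constant is optimal, but not that it is attained. We make no claim about the best constant when $A$ is required to be algebraic.

Theorem 1.1 is proved in §§2–3 by the classical method of auxiliary polynomials. The Schwarz lemma comes from the Evans kernel, an idea which [Ga] credits to Bost. Letting the order of vanishing depend on the point is an idea of [He], and the passage to a limit current is that of [Bom].

The examples are constructed in §4 from a recurrence $u_{n+N}=u_{n+d}-c\,u_n^2$, with a rapidly decreasing coefficient $c$. The degree of $u_n$ doubles every $N$ steps. On the set where $u_n\to0$, its order of vanishing doubles every $d$ steps. This produces the ratio $N/(N-d)$. The potential on that set is modelled on the Green functions of non-autonomous polynomial dynamics, as in [Fo]. In §5 we treat Riemann surfaces, and in §6 the higher dimensional case.

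## 2 $LG$-germs and maps of finite order

We normalise $dd^c=\frac i\pi\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$ on $\mathbb C$. On a Kähler manifold $(A,\omega)$ of dimension $d$ we write $\Delta u=dd^cu\wedge\omega^{d-1}$. Manifolds are connected.

**2.1 Definition** ([Ga]). An *Evans kernel* on $A$ is a family of functions $(g_p)_{p\in A}$ such that:

- $g_p$ is smooth outside $p$, and $\Delta g_p=\delta_p$;
- $g_p\to+\infty$ at infinity;
- each difference $g_p-g_q$ is bounded outside a compact set.

A manifold equipped with such a kernel is *conformally parabolic*. For $d=1$ this is an open parabolic Riemann surface with a positive singularity. The *order* of a holomorphic map $\gamma:A\to\mathbb P^\ell(\mathbb C)$ is
$$\rho=\limsup_{R\to\infty}\frac{\log T_\gamma(R)}R,\qquad T_\gamma(R)=\int_A(R-g_p)^+\,\gamma^*\omega_{FS}\wedge\omega^{d-1}.$$
It does not depend on $p$ [Ga, §§4–5].

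**2.2 Remark.** For $A=\mathbb C$ and $g_0=\log|z|$ this is the classical order. In [Ga] the potential is written $\log|z|^2$. Read literally, that would halve the order, and Theorem 1.3 would contradict the bound stated there. We therefore read [Ga] with the present normalisation.

Put $B_R=\{g_p<R\}$. For a regular value $R$, let $\mu_R$ be the harmonic measure of $B_R$ at $p$. If $b<R$ are regular values and $u$ is locally the sum of a plurisubharmonic (psh) function and a smooth one, Green's formula reads
$$\int u\,d\mu_R-\int u\,d\mu_b=\int_A\bigl(R-\max(g_p,b)\bigr)^+\Delta u. \tag{2.1}$$

**2.3 Definition.** Let $K\subset\mathbb C$ be a number field and $\alpha>0$. A smooth $d$-dimensional formal germ at a $K$-point of $\mathbb P^\ell$ is an *$LG$-germ of type $\alpha$* over $K$ if the following two conditions hold.

(i) It is analytic at every place of $K$.

(ii) In affine coordinates it has a parametrisation $h=(h_1,\dots,h_\ell)$ of rank $d$ at $0$, with $h_j=\sum_I a_{j,I}z^I\in K[[z_1,\dots,z_d]]$, such that for all places $v$ outside a finite set $S$ containing the infinite ones,
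$$|a_{j,I}|_v\le C_v^{|I|}\,|I!|_v^{-\alpha},\qquad\text{where } C_v\ge1,\ \ \prod_v C_v<\infty .$$

A point $p\in A$ is an *$LG$-point* of $\gamma$, with field $K$ and type $\alpha$, if $\gamma$ induces a finite map from $(A,p)$ onto such a germ.

Since $I!\,J!$ divides $(I+J)!$, the series satisfying the bound in (ii) form a ring. The definition in [Ga] uses étale coordinates on an integral model. Affine coordinates are $S$-integral power series in these, so the germs of [Ga] satisfy Definition 2.3. In affine space, where our examples lie, the two definitions agree.

Fix an $LG$-point $p$, and number the coordinates so that $x_0(\gamma(p))\ne0$. Let $P\in\mathbb Z[x_0,\dots,x_\ell]$ be homogeneous of degree $D\ge1$, with coefficients at most $H\geq1$ in absolute value. Put $P_p(z)=P(1,h(z))$. In the next two lemmas, $P_p$ has no term of degree less than $i$, and $a$ is one of its coefficients of degree $i$. The constants $C$ do not depend on $P,D,H,i$. We write $\operatorname{ht}$ for the absolute logarithmic height.

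**2.4 Lemma.** *We have $\operatorname{ht}(a)\le\alpha_p\, i\log i+C(i+D)+\log H$. If $a\ne0$, then*
$$\log|a|\ge-\frac{i\log i}{w_p}-C(i+D+\log H).$$

*Proof:* For $v\notin S$ we have $|a|_v\le C_v^i|i!|_v^{-\alpha_p}$. These places contribute at most $\alpha_p\log i!+Ci$ to the height.

By (i), the germ has a parametrisation $\tilde h$ which converges at every place and has the same linear part as $h$. Replacing $h$ by $\tilde h$ does not change $a$. For $v\in S$, Cauchy's inequality then gives $|a|_v\le C^{i+D}$ if $v$ is finite, and $|a|_v\le C^{i+D}H$ if $v$ is infinite.

The last assertion is Liouville's inequality $e_p\log|a|\ge-[K_p:\mathbb Q]\operatorname{ht}(a)$. ∎

**2.5 Lemma.** *Let $U\Subset A$ be open and $0<\delta<1$. Suppose that $\gamma^*P\not\equiv0$, and put $m_U(P)=\int_U[\operatorname{div}\gamma^*P]\wedge\omega^{d-1}$. For every regular value $R\ge C$ of $g_p$,*
$$\log|a|\le\log H+C(i+D)+(1-\delta)\bigl(D\,T_\gamma(R)-(R-C)\,m_U(P)\bigr).$$

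*Proof:* Choose $C_0$, depending only on $\ell$, so that
$$u=\log\frac{|P(x)|}{|x|^D}\circ\gamma-\log H-C_0D\le0 .$$
We have $dd^cu=[\operatorname{div}\gamma^*P]-D\gamma^*\omega_{FS}$. Fix a regular value $b$ so negative that $\overline{B_b}$ lies in a coordinate ball. By (2.1),
$$\int u\,d\mu_b\le D\,T_\gamma(R)-(R-C)\,m_U(P).$$

Let $\tilde u\le0$ be the Poisson integral of $u$ on $B_b$, so that $\tilde u(p)=\int u\,d\mu_b$. On the ball, $\gamma^*\omega_{FS}=dd^c\varphi$ for a smooth $\varphi$, and $u+D\varphi$ is subharmonic. Hence $u\le\tilde u+CD$ on $B_b$. By Harnack's inequality, $\tilde u\le(1-\delta)\tilde u(p)$ on a neighbourhood $V$ of $p$ which does not depend on $P$.

A finite map between smooth germs of the same dimension is open. So $\gamma(V)$ contains the image under $\tilde h$ of a fixed polydisc, and Cauchy's inequality on this polydisc gives the result. ∎

## 3 Algebraic points on conformally parabolic varieties

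*Proof of Theorem 1.1:* Fix a nonempty finite set $F\subset\Sigma$, an open set $U\Subset A$, and $0<\delta<1$. Let $D\to\infty$ and put
$$t_0=D^{N/d}(\log D)^{-2},\qquad H=\lfloor e^{t_0}\rfloor .$$
Then $D\le t_0$ for large $D$, and $t_0^d\log t_0=o(D^N)$.

*The auxiliary polynomial.* There are at least $cD^N$ monomials of degree $D$ which are linearly independent on the Zariski closure of $\gamma(A)$, with $c>0$ independent of $D$. Consider their combinations with integer coefficients in $[0,H]$. There are at least $\exp(cD^Nt_0)$ of these.

We run through the pairs $(p,i)$ with $p\in F$ and $i<w_pt_0$, in increasing order of $i$ for each $p$. Suppose that the polynomials retained so far have the same expansion at $p$ in degrees less than $i$. Subtract one of them from all the others. By Lemma 2.4, the coefficients of degree $i$ of the differences have height $O(t_0\log t_0)$. A fixed number field has $\exp(O(\Lambda))$ elements of height at most $\Lambda\geq 1$. So we can make each such coefficient constant by retaining a proportion $\exp(-O(t_0\log t_0))$ of the polynomials.

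There are $O(t_0^d)$ coefficients in all, and $t_0^{d+1}\log t_0=o(D^Nt_0)$. Hence at least two polynomials remain. Their difference $P$ has coefficients at most $H$ in absolute value and satisfies $\gamma^*P\not\equiv0$. Moreover, $P_p$ has finite order $i_p\ge w_pt_0$ for every $p\in F$.

*The mass of its divisor.* Put $t=\min_{p\in F}i_p/w_p\ge t_0$, and let $p$ realise the minimum. Let $a\neq0$ be a coefficient of $P_p$ of degree $i_p=w_pt$. By Lemma 2.4,
$$\log|a|\ge-t\log t-O(t).$$
Choose a regular value $R=(\rho+\delta)^{-1}\log(t/D)+O(1)$. Then $D\,T_\gamma(R)=O(t)$, and Lemma 2.5 gives
$$(1-\delta)(R-C)\,m_U(P)\le t\log t+O(t).$$
Since $t\ge t_0$, we have $\log(t/D)\ge(1-d/N-o(1))\log t$. Therefore the current $T'=t^{-1}[\operatorname{div}\gamma^*P]$ satisfies
$$\int_UT'\wedge\omega^{d-1}\le\frac N{N-d}\cdot\frac{\rho+\delta}{1-\delta}+o(1),\qquad\nu(T',q)\ge w_q\quad(q\in F).$$

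*Passage to the limit.* Each $LG$-point is isolated in the fibre of $\gamma$ over an algebraic point, so $\Sigma$ is countable. Let $F$ exhaust $\Sigma$, let $U$ exhaust $A$, and let $\delta\to0$, taking $D$ large enough each time. The resulting currents have locally bounded mass, so a subsequence converges weakly. Under weak limits, the mass on an open set is lower semicontinuous and the Lelong number at a point is upper semicontinuous. The limit is the required current. ∎

## 4 A tower of double coverings

Fix $1\le d<N$, a number field $K\subset\mathbb C$ and $\alpha>0$. Let $e=1$ if $K$ is real and $e=2$ otherwise, and put
$$w=\frac e{\alpha[K:\mathbb Q]},\qquad\lambda=\frac{\log2}w,\qquad\rho_0=\frac{N-d}N\,w,\qquad r=N-d .$$
In this section $p$ denotes a prime number, and $\|\cdot\|$ is the maximum norm. Constants do not depend on the indices or on the point.

**4.1 Lemma.** *There are $\eta_0,\eta_1,\ldots\in K^*$ with the following properties. Put $s_0=1$, $s_{k+1}=s_k\eta_k$, $c_k=s_{k+1}/s_k^2$ and $E_k=d\sum_{j\ge k}|c_j|$.*

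*(a) We have $\log|s_k|=-2^k(\lambda k+O(1))$ and $\log|c_k|=-\lambda2^{k+1}+O(k+1)$. Moreover $E_k=O(|c_k|)$ and $E_0\le1/4$.*

*(b) For every place $v$ there is a constant $B_v\geq1$ such that $|\eta_k|_v\le B_v^{2^k}$ for all $k$.*

*(c) Let $I\in\mathbb N^d$, and let $b_j\geq0$ be integers with $\sum b_j2^j\le|I|$. Then $|\prod_j\eta_j^{b_j}|_v\le|I!|_v^{-\alpha}$ at every finite place $v\nmid2$.*

*Proof:* Put
$$Q_k=\prod_{p\text{ odd}}p^{\lfloor\alpha(2^k/p-d)^+\rfloor}.$$
The estimates of Mertens and Chebyshev give $\log Q_k=\alpha k2^k\log2+O(2^k)$. Let $a>0$ be a parameter. Choose integers $n_k=O(2^k)$ such that $q_k=2^{n_k}Q_k$ satisfies
$$\bigl|\log q_k-\alpha2^k(k\log2+aw)\bigr|\le1 .$$

By Dirichlet's theorem there is a unit $\theta_k$ of $K$ with $\log|\theta_k|_v=\log q_k+O(1)$ at every infinite place $v$ other than the one given by $K\subset\mathbb C$. Put $\eta_k=\theta_k/q_k$. The product formula gives
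$$\log|\eta_k|=-\frac{[K:\mathbb Q]}e\log q_k+O(1)=-2^k(\lambda k+a)+O(1).$$
Since $\sum_{j<k}j2^j=(k-2)2^k+2$, we obtain
$$\log|s_k|=-\lambda(k-2)2^k-a(2^k-1)+O(k+1),\qquad\log|c_k|=-\lambda2^{k+1}-a+O(k+1).$$
The constants in these two formulas do not depend on $a$. Taking $a$ large gives (a). Property (b) is clear from the construction.

For (c), let $p$ be odd. If $\sum b_j\operatorname{ord}_pQ_j$ is not zero, it is at most $\alpha(|I|/p-d)$. On the other hand, $\operatorname{ord}_pI!\ge\sum_{m=1}^d\lfloor I_m/p\rfloor\ge|I|/p-d$. ∎

**4.2 Construction.** Put $k(n)=\lfloor(n-1)/d\rfloor$. Define polynomials $u_n\in K[x_1,\dots,x_N]$ by
$$u_n=x_n\quad(1\le n\le N),\qquad u_{n+N}=u_{n+d}-c_{k(n)}u_n^2\quad(n\ge1). \tag{4.1}$$
They vanish at $0$, and $\deg u_n\le2^{n/N}$.

On a bounded subset of $\mathbb C^N$, induction gives $|u_n|\le B^{2^{n/N}}$ if $B$ is large enough. Since $-\log|c_{k(n)}|\asymp 2^{n/d}$ and $d<N$, the series $\sum|c_{k(n)}u_n^2|$ converges locally uniformly. Hence, for $1\le m\le r$,
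$$\Phi_m=\lim_{l\to\infty}u_{d+m+lr}=x_{d+m}-\sum_{l\ge0}c_{k(m+lr)}u_{m+lr}^2$$
is an entire function. Put
$$Z=\{\Phi_1=\dots=\Phi_r=0\}=\{x\in\mathbb C^N: u_n(x)\to0\}.$$
Every component of $Z$ has dimension at least $d$. Near $0$, the set $Z$ is a smooth graph over $(x_1,\dots,x_d)$. On $Z$ we have $u_n\to0$ locally uniformly, and
$$u_{n+d}=\sum_{l\ge0}c_{k(n+lr)}u_{n+lr}^2\qquad(n\geq 1). \tag{4.2}$$

Put $U_k=(u_{dk+1},\dots,u_{dk+d})$. On $Z$ define
$$S_k=\sup_{n>dk}|u_n|,\qquad Z_k=\{S_k<1\}.$$
The $S_k$ are continuous, and the open sets $Z_k$ increase to $Z$. By (4.1) and (4.2),
$$\tfrac12|c_k|\,\|U_k\|^2\le S_{k+1}\le E_kS_k^2\qquad\text{on }Z. \tag{4.3}$$
In particular $S_k=\|U_k\|$ on $\overline{Z_k}$, and $S_k$ vanishes only at the origin.

**4.3 Proposition.** *(a) On $Z_k$ we have $\log^+|x|\le C\,2^{k(1-d/N)}$.*

*(b) The map $U_k$ from $Z_k$ to the unit polydisc $\mathbb D^d$ is proper and surjective. Its fibres have at most $2^{dk}$ points. The set $Z$ is irreducible of dimension $d$.*

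*(c) The set $Z$ is Zariski dense in $\mathbb C^N$.*

*Proof:* (a) Put $\xi_n=2^{-n/N}\log^+|u_n|$, so that $\xi_n=0$ for $n>dk$. By (4.1),
$$|u_n|^2\le2|c_{k(n)}|^{-1}\max(|u_{n+d}|,|u_{n+N}|).$$
This gives $\xi_n\le\max_{m>n}\xi_m+C\,2^{n/d-n/N}$. Summing the last terms over $n\le dk$, we get $\xi_n\le C\,2^{k(1-d/N)}$ for all $n$. Now take $n\le N$.

(b) Properness follows from (a) and the equality $S_k=\|U_k\|$.

Suppose that two points of $Z_k$ have the same image. Let $\delta$ be the supremum of the differences of their $u_n$ for $n>dk$. By (4.2) we have $\delta\le2E_k\delta$, so $\delta=0$. The values $u_{dk},u_{dk-1},\dots,u_1$ are then found successively from (4.1), each up to sign. This bounds the fibres.

It follows that each irreducible component of $Z_k$ has dimension $d$ and maps onto $\mathbb D^d$. Each therefore contains the origin. As $Z$ is smooth there, $Z_k$ is irreducible, and so is $Z$.

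(c) By (b), no $u_n$ vanishes identically on $Z$. So some fibre of $U_k:Z_k\to\mathbb D^d$ avoids the zeros of $u_1\cdots u_{dk}$. This fibre is obtained by choosing successively for $u_{dk},\dots,u_1$ either square root of a nonzero number which depends only on the later terms.

Consider the $2^{dk}$ products $\prod_{n\le dk}u_n^{b_n}$ with $b_n\in\{0,1\}$. They are linearly independent on this fibre. Indeed, write a relation as $P_0+u_1P_1=0$, with $P_0,P_1$ involving only $u_2,\dots,u_{dk}$. Using both signs of $u_1$ gives $P_0=P_1=0$, and we continue with $u_2$.

These products have degree $O(2^{dk/N})$. But on a proper algebraic subset of $\mathbb C^N$, the polynomials of degree at most $D$ span a space of dimension $O(D^{N-1})$. ∎

Put $y_n=u_n/s_{k(n)}$, $Y_k=U_k/s_k$ and $\sigma_k=2^{-k}\log\|Y_k\|$. The functions $\sigma_k$ are psh on $\mathbb C^N$.

**4.4 Proposition.** *On $Z\setminus\{0\}$ the $\sigma_k$ converge to a continuous function $\tau$ with the following properties.*

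*(a) $|\tau-\sigma_k|\le C2^{-k}$ on $\overline{Z_k}\setminus\{0\}$, and $\tau=\log|x|+O(1)$ near $0$.*

*(b) $\tau\le\lambda k+C$ on $\overline{Z_k}$, and $\tau\ge\lambda k-C$ outside $Z_k$. In particular $\tau^+$ is a continuous exhaustion of $Z$.*

*(c) $\log^+|x|\le C\exp(\rho_0\tau^+)$ on $Z$.*

*Proof:* On $\overline{Z_k}\setminus\{0\}$, (4.3) and Lemma 4.1(a) give
$$\sigma_{k+1}-\sigma_k=2^{-k-1}\log\frac{S_{k+1}}{|c_k|S_k^2}=O(2^{-k}).$$
This proves the convergence and (a). The upper bound in (b) follows from the estimate of $|s_k|$.

Let $x\notin Z_k$, and let $j\ge k$ be the largest index with $S_j(x)\ge1$. Then $x\in Z_{j+1}$ and $\|U_j\|\ge1$. By (4.3), $S_{j+1}\ge|c_j|/2$. Hence $\sigma_{j+1}(x)\ge\lambda j-C$, which gives the lower bound.

Finally, (c) follows from (b) and Proposition 4.3(a), because $2^{k(1-d/N)}=e^{\rho_0\lambda k}$. ∎

**4.5 Proposition.** *The germ of $Z$ at $0$ is an $LG$-germ of type $\alpha$ over $K$.*

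*Proof:* Expand the $y_n|_Z$ as power series in $z=(x_1,\dots,x_d)$. By (4.3), $y_n$ has order at least $2^{k(n)}$. We have $y_n=z_n$ for $n\le d$. Equation (4.2) becomes
$$y_{n+d}=\sum_{l\ge0}\eta_{k(n)+1}\,\eta_{k(n)+2}\cdots\eta_{k(n+lr)}\;y_{n+lr}^2 , \tag{4.4}$$
where an empty product is $1$. In each degree the right side is a finite sum, and it involves only coefficients of lower degree.

Give $\eta_j$ the weight $2^j$. The product of the $\eta$'s in (4.4) has weight $2^{k(n+lr)+1}-2^{k(n)+1}$. Induction on $|I|$ then shows:

> The coefficient of $z^I$ in $y_n$ is a polynomial in the $\eta_j$ with nonnegative integer coefficients, homogeneous of weight $|I|-2^{k(n)}$.

The monomial $s_k$ has weight $2^k-1$. So for $n\leq N$ the coefficient of $z^I$ in $x_n=s_{k(n)}y_n$ is such a polynomial of weight $|I|-1$. By Lemma 4.1(c), condition (ii) of Definition 2.3 holds with $C_v=1$ at all finite places $v\nmid2$. By Lemma 4.1(b), the series converge at every finite place.

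At an infinite place $v$, the coefficient of $z^I$ in $y_n$ is at most $B_v^{|I|}$ times the corresponding coefficient of the solution of (4.4) with all $\eta_j=1$. Truncate that solution at degree $i$ and evaluate it at $z_1=\dots=z_d=1/(8d)$. We claim that the value of $y_n$ is at most $2^{-2^{k(n)}}/(4d)$. This holds for $n\le d$. In general it follows by induction on $i$ from
$$d\sum_{j\ge k}\Bigl(\frac{2^{-2^j}}{4d}\Bigr)^2\le\frac{2^{-2^{k+1}}}{4d}.$$
Hence the series converge at $v$. ∎

## 5 Optimality on parabolic Riemann surfaces

The first lemma is standard potential theory, and we use it in every dimension.

**5.1 Lemma.** *Let $(A,\omega)$ be a noncompact Kähler manifold. Let $g$ be a smooth function which tends to $+\infty$ at infinity, and suppose that $\Delta g$ has compact support and total mass one. Then $A$ has an Evans kernel such that each $g_p-g$ is bounded outside a compact set.*

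*If $\kappa>0$ and a holomorphic map $\gamma:A\to\mathbb C^N$ satisfies $\log^+|\gamma|\le Ce^{\kappa g}$ outside a compact set, then $\gamma$ has order at most $\kappa$.*

*Proof:* Let $f$ be a smooth compactly supported form of top degree with $\int f=0$. We first show that $\Delta v=f$ has a bounded solution.

Exhaust $A$ by smooth domains $\Omega_j\Subset\Omega_{j+1}$ with $\operatorname{supp}f\subset\Omega_1$. For $j\geq 2$, solve the Neumann problem $\Delta v_j=f$ on $\Omega_j$, with $v_j$ of mean zero on $\Omega_2$. Integration by parts and Poincaré's inequality on $\Omega_2$ give
$$\|\nabla v_j\|^2_{L^2(\Omega_j)}\le C\|\nabla v_j\|_{L^2(\Omega_2)}.$$
So the $v_j$ are bounded in $L^2(\Omega_2)$, and hence uniformly on $\overline{\Omega_1}$. By the maximum principle and Hopf's lemma, the same bound holds on $\Omega_j$. A subsequence converges to a bounded solution.

Now cut off a local fundamental solution at $p$. This gives a compactly supported $\Gamma$ with $\Delta\Gamma=\delta_p-f_p$, where $f_p$ is smooth of mass one. Take a bounded $v$ with $\Delta v=f_p-\Delta g$, and put $g_p=g+\Gamma+v$.

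For the last assertion, apply (2.1) to $\varphi=\frac12\log(1+|\gamma|^2)\geq0$ and let $b\to-\infty$. We get $T_\gamma(R)\le\sup_{B_R}\varphi=O(e^{\kappa R})$. ∎

*Proof of Theorem 1.3:* Write $\alpha_j=\alpha/m_j$ with $\alpha>0$ and positive integers $m_j$, and put $m=\sum m_j$. Take the curve $Z$ of §4 for $d=1$ and this $\alpha$. By Proposition 4.3(b), $Z_0$ is a graph over the unit disc $\mathbb D$.

Let
$$f(\zeta)=c\prod_{j=1}^s(\zeta-j)^{m_j},$$
where $c\in\mathbb Q^*$ is so small that all critical values of $f$ lie in $\mathbb D$. Then $f^{-1}(\mathbb D)$ is connected. Put
$$Z'=\{(\zeta,x_2,\dots,x_N):(f(\zeta),x_2,\dots,x_N)\in Z\}.$$
Every component of $Z'$ maps onto $Z$, and the part of $Z'$ above $Z_0$ is a graph over $f^{-1}(\mathbb D)$. Hence $Z'$ is irreducible. It is Zariski dense because $Z$ is.

Let $\gamma:M\to Z'\subset\mathbb C^N$ be the normalisation, and let $\pi:M\to Z$ be the induced proper map. Let $p_j$ be the point above $(j,0,\dots,0)$.

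*The germs.* Near $p_j$ use the parameter $z=\zeta-j$. The other coordinates are obtained by substituting $f(j+z)\in z^{m_j}\mathbb Q[z]$ into the series of Proposition 4.5. They converge at every place. Outside a finite set of places, their coefficients of degree $i$ are bounded by
$$\max_{i'\le i/m_j}|i'!|_v^{-\alpha}\le|i!|_v^{-\alpha/m_j},$$
because $(i'!)^{m_j}$ divides $i!$. So $p_j$ is an $LG$-point with field $K$ and type $\alpha_j$, and $w_{p_j}=m_jw$.

*The order.* As $d=1$, we have $\sigma_k=2^{-k}\log|y_{k+1}|$, and $y_{k+1}$ vanishes in $Z_k$ only at $0$. By Proposition 4.4, $\tau\circ\pi$ is harmonic outside the $p_j$, tends to $+\infty$ at infinity, and satisfies
$$dd^c(\tau\circ\pi)=\sum_j m_j\delta_{p_j}.$$
Smoothing $m^{-1}\tau\circ\pi$ near the $p_j$ gives a function $g$ as in Lemma 5.1, so $M$ is parabolic. By Proposition 4.4(c), $\log^+|\gamma|\le Ce^{m\rho_0g}$ outside a compact set. Hence
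$$\rho\le m\rho_0=\frac{N-1}N\sum_jw_{p_j}.$$
Corollary 1.2 gives the opposite inequality. ∎

## 6 Optimality in higher dimension

Let $2\le d<N$, and let $Z$ be as in §4. We take $A=Z_{\rm reg}$, which is connected and contains $0$, and we let $\gamma$ be the inclusion. We have to construct the Kähler form and the Evans kernel.

The functions
$$v_k=2^{-k-1}\log(1+|Y_k|^2)$$
are smooth and psh on $\mathbb C^N$. By Proposition 4.4(a), $|v_k-\tau^+|\le C2^{-k}$ on $\overline{Z_k}$.

**6.1 Lemma.** *There is a smooth strictly psh function $\psi$ on a neighbourhood of $Z$ in $\mathbb C^N$ such that, on $Z$, we have $\psi\ge0$ and $\psi-\tau^+$ is bounded.*

*Proof:* For $j=0,1,2,\dots$, let $L_j$ be the tangent line at $j$ to the strictly convex increasing function $t+2^{-t}$, $t\geq0$. Put $L=\max_jL_j$. For $t\ge0$ we have $L(t)=t+O(1)$, and $L_j(t)<L(t)$ whenever $|t-j|\ge1$.

Extend $\tau^+$ to a continuous function $\tilde\tau\ge0$ on $\mathbb C^N$. Choose $\varphi_j=v_{k_j}+\delta_j|x|^2$ with $k_j$ large and $\delta_j>0$ small, so that $\varphi_j$ is as close to $\tau^+$ as we wish on the compact set $Z\cap\{|\tau^+-j|\le2\}$. Put
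$$\psi_0=\max\{L_j(\varphi_j):|\tilde\tau-j|<2\}.$$
If the approximations are close enough, then on $Z$ each term with $1\le|\tilde\tau-j|\le2$ is strictly smaller than the maximum. So near each point of $Z$, the function $\psi_0$ is the maximum of a fixed finite family of smooth strictly psh functions. Also $\psi_0=\tau^++O(1)$ on $Z$.

By Richberg's theorem [De2, I.5.21], a continuous strictly psh function can be approximated uniformly by smooth strictly psh ones. We take such an approximation and add a constant. ∎

We give $A$ the Kähler form $\omega=dd^c\psi$.

**6.2 Proposition.** *(a) We have $\int_A\omega^d\le1$.*

*(b) Every closed positive $(1,1)$-current $T$ on $A$ satisfies $\int_AT\wedge\omega^{d-1}\ge\nu(T,0)$.*

*Proof:* We use the following comparison. Let $\Theta$ be a closed positive current of bidimension $(q,q)$ on $\mathbb C^N$, supported in $Z$. Let $u,v$ be continuous psh functions near $\overline{Z_j}$. Suppose that $u>v$ on a compact set $E\subset Z_j$, and that $u<v$ on the boundary $\partial Z_j$ of $Z_j$ in $Z$. Then
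$$\int_E\Theta\wedge(dd^cu)^q\le\int_{Z_j}\Theta\wedge(dd^cv)^q. \tag{6.1}$$
This is Stokes' theorem applied to $\max(u,v)$, which equals $u$ near $E$ and $v$ near $\partial Z_j$.

Fix $\kappa>1$. By Proposition 4.4(b), the functions $\psi$, $v_j$ and $\sigma_j$ all equal $\lambda j+O(1)$ on $\partial Z_j$.

(a) We have $dd^cv_j=2^{-j}Y_j^*\omega_{FS}$, and the fibres of $Y_j$ on $Z_j$ have at most $2^{dj}$ points. Hence $\int_{Z_j}(dd^cv_j)^d\le1$.

Let $E\subset Z$ be compact, and choose $C'>1+\max_E\tau^+$. For large $j$, apply (6.1) with $\Theta=[Z]$, $u=\psi$ and $v=\kappa(v_j-C')$. This gives $\int_E\omega^d\le\kappa^d$. Now let $\kappa\to1$.

(b) We may suppose that the mass is finite. As $\psi$ is strictly psh near $Z$, the current $T$, viewed on $\mathbb C^N\setminus Z_{\rm sing}$, has locally finite mass near $Z_{\rm sing}$. By the Skoda–El Mir theorem [De2, III.2.3], its extension $\Theta$ by zero is closed.

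For large $j$, the set $E=\{x\in Z_j:\sigma_j\le-1\}$ is compact, and $\psi$ is bounded on it independently of $j$. So for a suitable $C'$ and large $j$, we can apply (6.1) with $u=\max(\sigma_j,-2)$ and $v=\kappa(\psi-C')$. We obtain
$$\int_E\Theta\wedge\bigl(dd^c\max(\sigma_j,-2)\bigr)^{d-1}\le\kappa^{d-1}\int_AT\wedge\omega^{d-1}.$$
The left side is at least the generalised Lelong number of $\Theta$ with respect to $\sigma_j$ on $Z_j$ [De2, III.5]. On the support of $\Theta$ we have $\sigma_j=\log|x|+O(1)$ near $0$. By Demailly's comparison theorem [De2, III.7.1], this number is therefore $\nu(T,0)$. Now let $\kappa\to1$. ∎

We shall use the following theorem of Hansen and Netuka [HN]. *Let $A$ be a noncompact parabolic Riemannian manifold and $B\subset A$ a nonpolar compact set. Then there is a positive harmonic function on $A\setminus B$ which tends to $+\infty$ at infinity.* Here parabolic means that positive superharmonic functions are constant, or equivalently that compact sets have zero capacity [Gr].

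**6.3 Proposition.** *For every $0<\varepsilon<1$, there is a function $g$ on $A$ which satisfies the hypotheses of Lemma 5.1 and is at least $(1-\varepsilon)\psi$ outside a compact subset of $A$.*

*Proof:* We first check that $A$ is parabolic. The functions $\chi_R=(1-\psi/R)^+$ have compact support in $Z$, and they tend to $1$ locally uniformly as $R\to\infty$. Stokes' theorem on $Z$ and Proposition 6.2(a) give
$$\int_Ad\chi_R\wedge d^c\chi_R\wedge\omega^{d-1}=R^{-2}\int_A(R-\psi)^+\omega^d\le\frac1R .$$
On compact subsets of a resolution of $Z$, the form $\omega$ is dominated by a Hermitian metric, and a proper analytic subset of a manifold has zero capacity. So we can cut off $\chi_R$ near $Z_{\rm sing}$ with an arbitrarily small increase of energy. Hence compact subsets of $A$ have zero capacity.

Fix a closed coordinate ball $B\subset A$. For a function $f$ harmonic on $A\setminus B$, define its *flux* as $\int d^cf\wedge\omega^{d-1}$ over the boundary of any smooth relatively compact domain containing $B$. Let $f_1$ be the function given by [HN]. Its flux is positive, as one sees on a large regular level set. We normalise the flux to be $1$.

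Let $G$ be the Green function of $A\setminus B$. The measure $\Delta\psi=\omega^d$ is smooth and finite, and $G(x,\cdot)$ is bounded away from $x$. So
$$f_0=\psi+\int_{A\setminus B}G(\cdot,y)\,\omega^d(y)$$
is finite and harmonic on $A\setminus B$, and $f_0\ge\psi$. The flux of $G(\cdot,y)$ across $\partial B$ is the harmonic measure of $\partial B$ at $y$, which is at most one. The flux $\phi$ of $f_0$ therefore satisfies
$$\phi\le\int_B\omega^d+\int_{A\setminus B}\omega^d\le1 .$$

The function
$$(1-\varepsilon)f_0+\bigl(1-(1-\varepsilon)\phi\bigr)f_1$$
is harmonic on $A\setminus B$ and has flux one. It is at least $(1-\varepsilon)\psi+\varepsilon f_1$, so it tends to $+\infty$ at infinity in $A$. Let $g$ be any smooth function which agrees with it outside a compact set. ∎

*Proof of Theorem 1.4:* By Proposition 6.3 and Lemma 5.1, $(A,\omega)$ is conformally parabolic. The inclusion $\gamma$ has Zariski dense image by Proposition 4.3(c). By Proposition 4.5, the origin is an $LG$-point with field $K$, type $\alpha$ and weight $w$.

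By Proposition 4.4(c) and Lemma 6.1, outside a compact set we have
$$\log^+|\gamma|\le Ce^{\rho_0\psi}\le Ce^{\rho_0g/(1-\varepsilon)}.$$
Hence $\rho\le\rho_0/(1-\varepsilon)$ by Lemma 5.1. If $\nu(T,0)\ge w$, Proposition 6.2(b) gives
$$\int_AT\wedge\omega^{d-1}\ge w=\frac N{N-d}\,\rho_0\ge(1-\varepsilon)\frac N{N-d}\,\rho .$$
Applied to the current of Theorem 1.1, the first inequality also shows that $\rho\geq\rho_0>0$. ∎
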